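# Counting shortest disjoint paths in planar graphs by switching T-joins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund and Husfeldt showed how to count shortest disjoint $A,B$-paths in cubic planar graphs deterministically and in NC. We give a simpler proof. Its core is a short cancellation argument about $T$-joins that holds in every graph and uses no gadgets. The same proof shows that shortest two disjoint paths with polynomially bounded lengths can be counted in deterministic polynomial time, and in NC, in *all* planar graphs.

## 1. Introduction

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices, $m\ge1$ edges and lengths $\ell\colon E\to\{1,\dots,L\}$. Let $A,B\subseteq V$ be disjoint sets of even size. The vertices of $Z=A\cup B$ are the *terminals*, and $k=|Z|$.

A *solution* is the edge set of $k/2$ vertex-disjoint paths, each joining two vertices of $A$ or two vertices of $B$. Thus every terminal is an end of exactly one path. Let $\ell^*$ be the least total length of a solution, and let $S$ be the number of solutions of that length. If there is no solution, put $\ell^*=\infty$ and $S=0$. The case $|A|=|B|=2$ is the *shortest two disjoint paths* problem.

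As in [1], $\tilde O(f)$ hides factors polylogarithmic in $f$, and $\omega$ is the exponent of matrix multiplication.

### Previous results

In general graphs, Björklund and Husfeldt [2] gave a randomized polynomial-time algorithm for shortest two disjoint paths. Hirai and Namba [3] extended it to arbitrary $A,B$ in time $n^{O(k)}$, and Chakraborty and Datta [4] gave a randomized NC algorithm for fixed $k$. These algorithms do not compute $S$.

In planar graphs, deterministic algorithms for two paths are known when the terminals lie on at most two faces [5, 6]. In some of these cases the solutions can also be counted [7].

For arbitrary terminal positions, the best result I know is the main theorem of Björklund and Husfeldt [1]. In **cubic** planar graphs, they compute $\ell^*$ and $S$ in deterministic time $\tilde O(2^k n^{\omega/2+2}L^2)$, and in NC when $k=O(\log n)$. I know of no other proof of that theorem.

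### The result

**Theorem.** *Let $G$ be planar, and suppose that*

- *(a) $G$ has maximum degree at most $3$, or*
- *(b) $|A|=|B|=2$, with no restriction on degrees.*

*Then $\ell^*$ and $S$ can be computed deterministically in time $\tilde O(2^k n^{\omega/2+2}L)$. If $k=O(\log n)$ and the lengths are polynomially bounded or given in unary, they can be computed in NC.*

Case (a) contains Theorems 1 and 2 of [1] and saves a factor of $L$. To my knowledge, case (b) is new, even for computing $\ell^*$ alone.

### What is simpler

The proof in [1] first replaces vertices by gadgets and then studies a signed sum over pairs of perfect matchings. It decomposes each pair into paths, cycles and doubled edges. It cancels unwanted paths by swapping, with two cases according to their parity. It then lifts each solution to the gadget graph to find its contribution, and recovers the answer by interpolation.

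We keep their choice of signs and the idea of swapping, but apply them to pairs of edge sets of $G$ itself, constrained only by degree parity. One can then swap along *any* path in the symmetric difference of the two sets. The decomposition, the parity cases and the lifting all disappear, and the cancellation needs no degree bound. Matchings enter only afterwards, as the classical way to evaluate a polynomial. A single evaluation replaces interpolation.

The swap in this form is the switching argument of Griffiths, Hurst and Sherman [8] for the Ising model. Lemma 3 is a form of Fisher's construction [9]. The algorithmic tools we cite, Kasteleyn's theorem and fast determinant computation, are also used in [1].

## 2. The cancellation

This section does not use planarity.

For $J\subseteq E$, let $\partial J$ be the set of vertices of odd degree in $J$. Note that $\partial(I\triangle J)=\partial I\,\triangle\,\partial J$. A set $J$ with $\partial J=X$ is an *$X$-join*. Given positive integer edge weights $w$, write $w(J)=\sum_{e\in J}w(e)$ and define

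$$
F_X(x)=\sum_{J:\ \partial J=X}x^{w(J)},\qquad
P(x)=\sum_{X\subseteq Z}(-1)^{|X\cap A|}\,F_X(x)\,F_{Z\setminus X}(x).
$$

Call $J$ *good* if $\partial J=Z$ and $J$ contains no path from $A$ to $B$. Every solution is good.

**Lemma 1.** *Suppose that every good set of weight at most $d$ is a solution of weight exactly $d$. Let $s\ge0$ be the number of solutions of weight $d$. Then*

$$P(x)=2^{k/2}s\,x^d+\text{terms of higher degree}.$$

*Proof.* Expanding the products gives

$$P(x)=\sum_{(I,I')}(-1)^{|\partial I\cap A|}\,x^{w(I)+w(I')},\tag{1}$$

where the sum is over ordered pairs of edge sets such that $Z$ is the disjoint union of $\partial I$ and $\partial I'$. Group the pairs by $J=I\triangle I'$, and note that $\partial J=Z$.

Suppose $J$ is not good. Fix a path $Q\subseteq J$ from some $a\in A$ to some $b\in B$. The map
$$(I,I')\mapsto(I\triangle Q,\ I'\triangle Q)$$
preserves $J$ and moves each of $a,b$ to the other part of the partition of $Z$. It is therefore an involution on the pairs belonging to $J$, and it reverses the sign. It preserves the exponent, because each edge of $Q$ lies in exactly one of $I,I'$. So these pairs contribute zero.

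Suppose $J$ is good. The exponent is $w(J)+2w(I\cap I')$. This exceeds $d$ unless $J$ is a solution of weight $d$ and $I,I'$ partition $J$. In that case, the condition $\partial I\subseteq Z$ says exactly that $I$ is a union of whole paths of $J$. There are $2^{k/2}$ such unions. Each has sign $+1$, since every path has zero or two ends in $A$. ∎

We now choose the weights $w$ and an offset $c$. Let $M=\ell(E)+1$.

- In case (a), put $w(e)=\ell(e)+M\,|e\cap Z|$ and $c=kM$.
- In case (b), put $w=\ell$ and $c=0$.

**Lemma 2.** *If a solution exists, the lowest term of $P$ is $2^{k/2}S\,x^{c+\ell^*}$, and its degree is less than $c+M$. Otherwise, $P$ has no term of degree less than $c+M$.*

*Proof.* Every solution $J$ has weight $c+\ell(J)<c+M$. We claim that every good set $J$ of weight less than $c+M$ contains a solution.

In case (a), $w(J)=\ell(J)+M\sum_{z\in Z}\deg_J(z)<(k+1)M$. Terminal degrees are odd, so they all equal $1$. Every other degree is even and at most $3$, hence $0$ or $2$. Thus $J$ consists of vertex-disjoint cycles and $k/2$ paths that pair up the terminals. Since $J$ is good, these paths form a solution.

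In case (b), recall that every component of a graph has an even number of odd-degree vertices. No component of $J$ meets both $A$ and $B$. So one component contains both vertices of $A$, and another contains both vertices of $B$. Choose a connecting path in each. This proves the claim.

If a solution exists, the claim and the positivity of $w$ show that every good set of weight at most $c+\ell^*$ is itself a shortest solution. Apply Lemma 1 with $d=c+\ell^*$. Otherwise no good set has weight less than $c+M$, and Lemma 1 applies with $d=c+M-1$ and $s=0$. ∎

## 3. Evaluating $F_X$ in a planar graph

For a graph $H$ with values on its edges, let $\operatorname{pm}(H)$ be the sum, over all perfect matchings, of the product of their edge values. Put $W=w(E)$.

**Lemma 3.** *Let $G$ be planar, $X\subseteq V$, and $y$ a positive integer. There is a planar graph $H_X$ with $O(n)$ vertices and maximum degree at most $3$ such that*
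$$\operatorname{pm}(H_X)=y^WF_X(1/y).$$
*It has one edge of value $y^{w(e)}$ for each $e\in E$, and its other edges have value $1$.*

*Proof.* Fix a plane embedding. View each edge as two half-edges, and attach one extra dangling half-edge to each vertex of $X$. Then $J$ is an $X$-join exactly when $J$, together with all dangling half-edges, has even degree everywhere.

Replace each vertex having $r>3$ half-edges by a path on $r$ vertices. Give these vertices one half-edge each, in cyclic order, and give the new edges weight $0$. This preserves planarity. It also preserves the even-degree sets and their weights. Indeed, parity determines one by one which path edges are used, and the last path vertex is then even exactly when the original vertex was.

Every vertex now has at most three half-edges. Take the half-edges as the vertices of $H_X$. Join the two halves of each edge $e$ by an edge of value $y^{w(e)}$. Join any two half-edges at the same vertex by an edge of value $1$. Each non-isolated vertex has become a point, a segment or a triangle, so $H_X$ is planar and has maximum degree at most $3$.

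A perfect matching uses some edges of the first kind. Let $J$ be those it does not use. At each vertex it must pair up the remaining half-edges, namely those that are dangling or belong to $J$. This is possible exactly when their number is $0$ or $2$, and then in exactly one way. So perfect matchings correspond bijectively to $X$-joins $J$, and the matching for $J$ has value $y^{W-w(J)}$. ∎

We use two standard facts.

**Fact A (Kasteleyn [10]).** *The edges of a planar graph $H$ with positive edge values can be oriented so that its skew-symmetric weighted adjacency matrix $K$ satisfies $|\operatorname{Pf}K|=\operatorname{pm}(H)$, and hence $\det K=\operatorname{pm}(H)^2$.*

A plane embedding and such an orientation can be found in linear time, and also in NC [11, 12]. The Pfaffian of an integer matrix can be computed in NC [13].

**Fact B (nested dissection [14, 15]).** *Let $K$ be a nonsingular $N\times N$ integer matrix whose underlying graph is planar and has bounded degree. If all minors of $K^{\mathsf T}K$ have at most $\beta$ bits, then $\det(K^{\mathsf T}K)$ can be computed deterministically in $\tilde O(N^{\omega/2})$ arithmetic operations, and in $\tilde O(N^{\omega/2}\beta)$ bit operations.*

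The bit bound is the usual one for exact elimination. The algorithm is block Gaussian elimination on the positive definite matrix $K^{\mathsf T}K$. Each Schur complement, and each inverse of a principal block of one, is a matrix of signed minors divided by a single minor. After denominators are cleared, all block products therefore involve $O(\beta)$-bit integers. Yuster and Zwick [16] use this method to count perfect matchings and planar $T$-joins.

Fact B is needed only for the exponent in the running time. Any polynomial-time determinant algorithm gives time $2^k\operatorname{poly}(n,L)$.

## 4. Proof of the theorem

Write $P(x)=\sum_{j=0}^{2W}p_jx^j$ and put $y=4^{m+1}$. The sum (1) has at most $4^m$ terms, so $|p_j|\le y/4$ for all $j$.

**Algorithm.**

1. For each $X\subseteq Z$, compute the integer $f_X=\operatorname{pm}(H_X)$.
2. Compute $R=\sum_{X\subseteq Z}(-1)^{|X\cap A|}f_Xf_{Z\setminus X}$. By Lemma 3, $R=\sum_j p_j\,y^{2W-j}$.
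3. Add $\frac y2\sum_{i=0}^{2W}y^i$ to $R$. The base-$y$ digits of the result are the numbers $p_j+y/2$, so read off the $p_j$.
4. Find the least $j<c+M$ with $p_j\ne0$. Return $\ell^*=j-c$ and $S=p_j/2^{k/2}$. If there is no such $j$, report that there is no solution.

The output is correct by Lemma 2.

**Running time.** Fix $X$. If some component of $G$ contains an odd number of vertices of $X$, there is no $X$-join, and we set $f_X=0$. Otherwise an $X$-join exists: pair up $X$ by paths and take their symmetric difference. Then $f_X>0$, so the matrix $K$ given by Fact A for $H_X$ is nonsingular, and
$$f_X=\det(K^{\mathsf T}K)^{1/4}.$$

The matrix $K$ has order $N=O(n)$. Each of its minors is bounded in absolute value by the product of the absolute row sums of $K$, which is at most $3^Ny^{2W}$. By the Cauchy–Binet formula, the minors of $K^{\mathsf T}K$ have $\beta=O(N+W\log y)=O(nW)$ bits.

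Integer products and fourth roots take near-linear time. By Fact B, the whole algorithm therefore takes time
$$\tilde O\big(2^k\,n^{\omega/2}\cdot nW\big).$$

In case (a), $W\le(3k+1)M=O(knL)$. In case (b), $W<M=O(nL)$. The factor $k$ is logarithmic in $2^k$, so in both cases the time is $\tilde O(2^kn^{\omega/2+2}L)$.

**Parallel version.** For $k=O(\log n)$ there are polynomially many sets $X$, and we treat them in parallel. Each $H_X$ is built from an embedding of $G$ by local replacements. All integers have $\operatorname{poly}(n,L)$ bits, so $f_X=|\operatorname{Pf}K|$ is computable in NC by the results quoted with Fact A. Since $y$ is a power of two, steps 2–4 use only integer sums, products, comparisons and selection of blocks of bits. All of these are in NC. ∎

## 5. Remarks

**The formula for two paths.** Let $A=\{s_1,t_1\}$, $B=\{s_2,t_2\}$ and $w=\ell$. In any graph that has a solution, Lemma 2 reads

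$$
F_\emptyset F_{s_1t_1s_2t_2}+F_{s_1t_1}F_{s_2t_2}-F_{s_1s_2}F_{t_1t_2}-F_{s_1t_2}F_{t_1s_2}
=2S\,x^{\ell^*}+\text{higher terms}.
$$

If there is no solution, there is no good set and the left side vanishes. For example, with unit lengths, the 4-cycle $s_1t_1s_2t_2$ gives $2x^2(1-x^2)^2$, and the star with four terminal leaves gives $0$.

When $s_1,s_2,t_1,t_2$ lie in this order on one face of a plane graph, the vanishing is the four-point Pfaffian identity for Ising boundary correlations, due to Groeneveld, Boel and Kasteleyn [17]. Lis [18] relates determinants of boundary correlations to the existence of disjoint paths.

**Why large degrees do no harm.** Splitting a vertex, as in Lemma 3, can create new pairs of disjoint paths. However, Lemmas 1 and 2 are applied only to the original graph with its positive weights. The split graph serves only to evaluate $F_X$, which splitting leaves unchanged.

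**Finding the paths.** If a solution exists, go through the edges and delete each one whose removal leaves $\ell^*$ unchanged. Hypotheses (a) and (b) both survive deletion. After $m$ further runs of the algorithm, the remaining edges form a shortest solution.
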